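# Polynomial Convergence of Edge-Balancing Dynamics in Exchange Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Azar, Birnbaum, Celis, Devanur and Peres proved that the edge-balancing dynamics converge to a balanced outcome of a network bargaining game whenever the given matching supports one. Their bound on the time was exponential, and they asked for a polynomial one. We prove that the unmodified dynamics are within $\varepsilon$ of their limit after $O(n^3+n^2\log(W/\varepsilon))$ rounds. Here $n$ is the number of players, $W$ is the largest weight, and a round is any period in which every matched edge is considered. This holds for every graph, matching, initial allocation and order of updates. If the balanced outcome is unique, the bound improves to $O(n^2\log(W/\varepsilon))$, which is optimal. We also show that rounds cannot be replaced by steps: an adversarial order can force $2^{\Omega(n)}$ unit transfers on a bounded-degree graph with weights $O(n)$.

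# 1 Introduction

An exchange network is a graph whose vertices are players and whose weighted edges are the deals available to them. Each player may close at most one deal, so an outcome consists of a matching and a division of the weight of each matched edge. The outcome is *balanced* [7, 13] if no pair of neighbors would gain by leaving their partners for each other, and every matched pair splits its surplus over its outside options equally. Kleinberg and Tardos [10] showed how to compute such outcomes in polynomial time, and asked whether the players could find one by local negotiation.

The simplest candidate is the *edge-balancing dynamics*, in which the matching is fixed and one pair at a time renegotiates its split. Azar et al. [2] showed that this process converges from any starting point and in any order that starves no edge. They also bounded the number of renegotiations of size at least $\varepsilon$ by $O(2^{n+m}W/\varepsilon)$, where $m$ is the number of edges. They left open whether the rate is polynomial, for instance in a random order, and whether their exponential bound is tight.

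We answer both questions. *In every network and every order, the dynamics converge geometrically, in a number of rounds that is polynomial in $n$ and $\log(W/\varepsilon)$.* In particular, cyclic and random orders need only polynomially many steps. For an adversarial order, on the other hand, the step bound of [2] is correct up to the constant in the exponent.

The proof sorts the players into *levels* according to their surplus in the limit, and treats the levels in increasing order. Higher levels can disturb lower ones, and two levels may be extremely close, so they cannot be analyzed in isolation. We instead prove one inequality for all alternating walks at once. It transfers an error bound from each level to the next, with no loss in the rate of decay.

The main obstacle is that balanced outcomes need not be unique. The payoffs on an alternating cycle may be free to slide, and where they stop depends on the order of updates. To handle such a cycle, we construct a state near the current one from which the cycle can never move again. The dynamics do not expand distances, so the true cycle cannot move far either.

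**Other Related Work**

Polynomial rates for edge balancing were known in special cases. Celis, Devanur and Peres [5] used random-turn games to obtain a tight bound for a class of unweighted graphs, and indicated extensions of their technique. Draief and Vojnović [8] obtained quadratic bounds for paths, cycles, blossoms and bicycles.

Kanoria et al. [9] introduced a damped message-passing process that also finds the matching. They proved convergence in $O(n^7(W/\sigma+\log(1+\sigma/\varepsilon)))$ iterations when the balanced outcome is unique and has a gap $\sigma>0$. Our induction over levels follows their outline, which rests on the decomposition in [10]. Bayati et al. [3] showed that this process reaches an $\varepsilon$-fixed point in $O(W^2/\varepsilon^2)$ iterations, and treated a variant of edge balancing by the same method. That bound does not depend on $n$. However, it is exponential in the number of bits of accuracy, and it measures the size of the next update rather than the distance to the limit. Our result needs no damping, uniqueness or gap.

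Two other processes are closely related. Amir, Nazarov and Peres [1] proved sharp bounds for asynchronous midrange averaging on undirected graphs. Lemma 8 adapts their use of a concave modulus of continuity, together with the backtracking strategy from tug-of-war games [12]. Schulman and Sinclair [14] analyzed Osborne's $L_\infty$ matrix-balancing iteration [11], where limits are also not unique. They avoided this difficulty by splitting the iteration into a raising phase and a lowering phase. Lemmas 6 and 7 adapt the perturbation argument in their characterization of uniqueness. In Appendix A we obtain a polynomial bound for Osborne's iteration without phases.

**Future Directions**

Our upper bound is $O(n^2(d+\log(W/\varepsilon)))$ rounds, where $d\le n/2$ is the affine dimension of the set of fixed points. We do not know whether the term $n^2d$ is necessary. Like [2], we take the matching as given. A comparable rate for dynamics that also choose the matching would be of interest.

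# 2 The Edge-Balancing Dynamics

Let $G=(V,E)$ have $n$ vertices, $m$ edges and positive integer weights $w_{uv}\le W$. Fix a matching $M$, and write $u'$ for the partner of a matched player $u$. An *allocation* is a vector $\mathbf x\ge 0$ with $x_u+x_{u'}=w_{uu'}$ for matched $u$ and $x_u=0$ for unmatched $u$. The best alternative of $u$ is
$$\alpha_u=\max\Big\{0,\ \max_{v:\,uv\in E\setminus M}(w_{uv}-x_v)\Big\}.$$
The allocation is *balanced* if $x_u+x_v\ge w_{uv}$ on every edge and $x_u-\alpha_u=x_{u'}-\alpha_{u'}$ on every matched edge. All norms below are $\ell_\infty$ norms.

> **Edge-Balancing Dynamics**
>
> Start from any allocation $\mathbf x^0$. At each step, choose an edge $uu'\in M$ and *rebalance* it:
>
> 1. Set $x_u$ to the point of $[0,w_{uu'}]$ nearest to $(w_{uu'}+\alpha_u-\alpha_{u'})/2$.
> 2. Set $x_{u'}\leftarrow w_{uu'}-x_u$.

A step may leave the allocation unchanged. We assume that every matched edge is chosen infinitely often. The steps are divided into consecutive *rounds*, each of which ends as soon as every matched edge has been chosen in it. We use the main result of [2].

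**Fact 1** ([2, Theorems 1 and 2])**.** *The dynamics converge to a fixed point. If there is a balanced allocation on $M$, then every fixed point is balanced.*

Let $d$ be the dimension of the affine hull of the set of fixed points. Then $d\le |M|\le n/2$, and $d=0$ when $M$ has exactly one balanced allocation.

**Theorem 2.** *Consider any run of the dynamics on any $G$ and $M$, and let $\mathbf z$ be its limit. Every allocation $\mathbf x$ reached after $k$ complete rounds satisfies*
$$\|\mathbf x-\mathbf z\|\le 8\cdot 4^{d}\,\exp\Big(-\frac{k}{3(n+1)^2}\Big)\,\|\mathbf x^0-\mathbf z\|.$$

We have $\|\mathbf x^0-\mathbf z\|\le W$. A round takes $|M|$ steps in a cyclic order, and $O(n\log n)$ expected steps in a uniformly random order. This gives the following.

**Corollary 3.** *Let $0<\varepsilon\le W/2$. After*
$$k=\big\lceil 3(n+1)^2\big(d\ln 4+\ln(8W/\varepsilon)\big)\big\rceil=O\big(n^3+n^2\log(W/\varepsilon)\big)$$
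*rounds, the allocation stays within $\varepsilon$ of its limit, which is balanced if any allocation on $M$ is. This takes $O(kn)$ steps in a cyclic order and $O(kn\log n)$ expected steps in a uniformly random order.*

The scale $n^2$ in Theorem 2 cannot be improved. This is the familiar behavior of a path [5, 8], and we include the short proof.

**Proposition 4.** *For infinitely many $n$, there is a run on the unweighted $n$-vertex path, with $d=0$ and a cyclic order, whose distance from its limit after $k$ rounds is at least $\pi^{-1}e^{-80k/n^2}$ for every $k$.*

Finally, no polynomial bound on steps holds for all orders, even if only large transfers are counted.

**Theorem 5.** *For every $q\ge1$ there is a bipartite network with $n=8q+4$ players, maximum degree at most $5$ and $W=2n+4$, and a matching that supports a balanced allocation, with the following property. Some run of the dynamics begins with at least $2^q$ steps, each of which transfers exactly one unit.*

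Section 3 describes the fixed points, Section 4 proves Theorem 2, and Section 5 proves the lower bounds.

# 3 Fixed Point Structure

## Slacks and Levels

It is convenient to work with directed graphs. A *balancing system* consists of $N$ *nodes*, one further vertex $o$ called the *root*, and arcs $e$ with real costs $c_e$. Loops and parallel arcs are allowed. Each node $v$ has at least one incoming arc, at least one outgoing arc, and a closed interval $[l_v,h_v]$, possibly unbounded.

A *state* is a vector $\mathbf x$ with $x_o=0$ and $x_v\in[l_v,h_v]$ for each node $v$. The *slack* of an arc $e:a\to b$ is
$$s_e(\mathbf x)=c_e+x_a-x_b .$$
Let $\mathrm{in}_v$ and $\mathrm{out}_v$ be the least slacks of arcs entering and leaving $v$. An *update* of node $v$ replaces $x_v$ by the point of $[l_v,h_v]$ nearest to
$$x_v+\frac{\mathrm{in}_v-\mathrm{out}_v}{2}=\frac12\min_{e:a\to v}(x_a+c_e)+\frac12\max_{e:v\to b}(x_b-c_e).\tag{1}$$
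The left side shows that the update does not decrease $\min(\mathrm{in}_v,\mathrm{out}_v)$. The right side shows that updates are *nonexpansive*: updating the same node in two states does not increase their distance.

The *bargaining system* of $(G,M)$ has the matched players as its nodes, with intervals $[0,w_{uu'}]$. We specify its arcs by their slacks at an allocation. The relations $x_u+x_{u'}=w_{uu'}$ then determine the costs.

- For each matched $u$, there are arcs $u\to o$ and $o\to u'$, both of slack $x_u$.
- For each edge $uv$ with $u$ matched and $v$ unmatched, there are arcs $u\to o$ and $o\to u'$, both of slack $x_u-w_{uv}$.
- For each edge $uv\notin M$ with both ends matched, there are arcs $u\to v'$ and $v\to u'$, both of slack $x_u+x_v-w_{uv}$.

Put $o'=o$. Every arc $a\to b$ then has a *mirror* $b'\to a'$, with the same slack at every allocation. At an allocation we have $\mathrm{out}_u=x_u-\alpha_u$ and $\mathrm{in}_u=x_{u'}-\alpha_{u'}$, so (1) at $u$ equals $(w_{uu'}+\alpha_u-\alpha_{u'})/2$. No arc joins $u$ and $u'$. Hence rebalancing $uu'$ is the same as updating $u$ and then $u'$.

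Now let $\mathbf z$ be a fixed point of any balancing system. The *level* of a node $v$ is $\min(\mathrm{in}_v(\mathbf z),\mathrm{out}_v(\mathbf z))$. For a level $\lambda$, let $I_\lambda$ be the set of nodes of that level, and let $B_\lambda$ consist of the root and all nodes of lower level. With $\lambda$ understood, call an arc *active* if $s_e(\mathbf z)\ge\lambda$ and *tight* if $s_e(\mathbf z)=\lambda$. A walk or cycle is active, or tight, if all its arcs are. We will use three observations.

- **(O1)** Every arc with an end outside $B_\lambda$ is active.
- **(O2)** Both ends of a tight arc lie in $B_\lambda\cup I_\lambda$.
- **(O3)** Let $v\in I_\lambda$. If $z_v<h_v$, a tight arc enters $v$. If $z_v>l_v$, a tight arc leaves $v$.

The first two follow from the definition of level. For the third, if no tight arc enters $v$, then $\mathrm{in}_v>\mathrm{out}_v$, so an update would raise $z_v$ unless $z_v=h_v$. The other case is symmetric.

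## Tight Cycles Can Be Frozen

Call a state $\mathbf y$ *$\lambda$-admissible* if it agrees with $\mathbf z$ on $B_\lambda$ and $s_e(\mathbf y)\ge\lambda$ for every active arc $e$.

**Lemma 6.** *An update of a $\lambda$-admissible state yields a $\lambda$-admissible state, and changes no coordinate on a tight cycle.*

*Proof.* Let $\mathbf y$ be $\lambda$-admissible. By (O1), inactive arcs have the same slack at $\mathbf y$ and $\mathbf z$. Hence $\min(s_e(\mathbf y),\lambda)=\min(s_e(\mathbf z),\lambda)$ for every arc $e$.

Suppose the updated node $v$ lies in $B_\lambda$. One of $\mathrm{in}_v(\mathbf z)$ and $\mathrm{out}_v(\mathbf z)$ is less than $\lambda$, so $\mathrm{in}_v-\mathrm{out}_v$ has the same sign at $\mathbf y$ as at $\mathbf z$. Whether $v$ moves depends only on this sign and on its own coordinate. It does not move at $\mathbf z$, so it does not move at $\mathbf y$.

Suppose instead that $v\notin B_\lambda$. All arcs at $v$ have slack at least $\lambda$, and the update preserves this. So the new state is admissible. The total slack of a cycle is the same in every state, so each arc of a tight cycle has slack exactly $\lambda$ at $\mathbf y$. If $v$ lies on such a cycle, then $\mathrm{in}_v(\mathbf y)=\mathrm{out}_v(\mathbf y)=\lambda$, and $v$ does not move. □

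## Few Levels Are Free

In this subsection the system is a bargaining system and $\mathbf z$ is an allocation. Partners have the same level. Call $v\in I_\lambda$ *anchored* if it can be reached by a tight path, possibly of length zero, from one of the following:

1. a vertex of $B_\lambda$;
2. a node $u$ with $z_u=h_u$;
3. its partner $v'$.

A level is *free* if it contains a node that is not anchored.

**Lemma 7.** *There are at most $d$ free levels.*

*Proof.* Suppose $v\in I_\lambda$ is not anchored. Let $K$ be the set of vertices that have a tight path to $v$, including $v$ itself. By (O2), $K\subseteq I_\lambda$, and $z_u<h_u$ for all $u\in K$. By (O3), every node of $K$ is entered by a tight arc, whose tail must lie in $K$. So $K$ contains a tight cycle $C$.

The set $K'=\{u':u\in K\}$ is disjoint from $K$. Indeed, suppose $u,u'\in K$. Mirroring a tight path from $u'$ to $v$ gives one from $v'$ to $u$, which can be continued to $v$. This would make $v$ anchored.

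For small $\eta>0$, let $\mathbf y$ be the allocation obtained from $\mathbf z$ by adding $\eta$ on $K$ and subtracting $\eta$ on $K'$. An arc loses slack only if it enters $K$ from outside $K$, or leaves $K'$ for a vertex outside $K'$. Arcs of the first kind are not tight, by the definition of $K$, and arcs of the second kind are their mirrors. Hence $\mathbf y$ is $\lambda$-admissible when $\eta$ is small enough.

Run the dynamics from $\mathbf y$. By Fact 1 and Lemma 6, they converge to a fixed point $\mathbf z^\lambda$ such that $\mathbf z^\lambda-\mathbf z$ vanishes on $B_\lambda$ and equals $\eta$ on $C\subseteq I_\lambda$. As $\lambda$ ranges over the free levels, these difference vectors form a triangular system. They are therefore linearly independent. □

# 4 Rate of Convergence

Consider states $\mathbf x^0,\mathbf x^1,\dots$ of a balancing system, where $\mathbf x^t$ is obtained from $\mathbf x^{t-1}$ by updating one node at time $t$. Suppose they converge to a fixed point $\mathbf z$, and define levels with respect to $\mathbf z$. Let $0=T_0<T_1<\cdots$ be times such that every node is updated in each interval $(T_{k-1},T_k]$. Put
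$$k(t)=\max\{k:T_k\le t\},\qquad \mathbf f^t=\mathbf x^t-\mathbf z,\qquad L=N+1,\qquad \rho=1-\frac1{3L^2}.$$
Since updates are nonexpansive, $\|\mathbf f^t\|\le\|\mathbf f^0\|$. For $A\ge\|\mathbf f^0\|$, call a set $B$ of vertices *$A$-controlled* if
$$|f^t_v|\le A\rho^{k(t)}\qquad\text{for all } v\in B\text{ and } t\ge0 .$$
We will extend a controlled set one level at a time, increasing $A$ but keeping $\rho$ fixed.

Define $\varphi(p)=p(2L-p)/L^2$ for $0\le p\le L$, and $\varphi(p)=1$ for $p>L$. This function is nondecreasing and satisfies $\varphi(p)\le\min(1,2p/L)$. For $1\le p\le N$ and $j\in\{1,2\}$,
$$j+\frac{\varphi(p-1)+\varphi(p+1)}2=j+\varphi(p)-\frac1{L^2}\le\rho\,\big(j+\varphi(p)\big).\tag{2}$$

Given a level $\lambda$, put $r_e=s_e(\mathbf z)-\lambda$. For a walk $P$, let $r(P)$ be the sum of $r_e$ over its arcs. Thus $r(P)\ge0$ for active walks and $r(P)=0$ for tight ones.

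## Errors Along Walks

**Lemma 8.** *Let $B\supseteq B_\lambda$ be $A$-controlled, and write $\delta_t=A\rho^{k(t)}$. Put $\overline f_v=\underline f_v=0$ for $v\in B$, and $\overline f_v=h_v-z_v$, $\underline f_v=l_v-z_v$ for $v\notin B$. For every $t$ and every active walk $P$ of $p\ge0$ arcs from $u$ to $v$,*
$$\begin{aligned}
\text{(a)}\quad & f^t_v-\overline f_u\le r(P)+(1+\varphi(p))\,\delta_t,\\
\text{(b)}\quad & \underline f_v-f^t_u\le r(P)+(1+\varphi(p))\,\delta_t,\\
\text{(c)}\quad & f^t_v-f^t_u\le r(P)+(2+\varphi(p))\,\delta_t.
\end{aligned}$$

*Proof.* We prove the three claims together by induction on $t$. Note that $\underline f\le0\le\overline f$. If $k(t)=0$, then $\|\mathbf f^t\|\le\delta_t$ and all three hold. So let $k(t)\ge1$. Deleting a cycle from $P$ does not increase any right-hand side. We may therefore assume that $P$ is a simple path, so that $p\le N$.

We first examine a single update. Suppose that $p\ge1$, that $v\notin B$ is updated at time $\tau$, and that $x^\tau_v>l_v$. Then $x_v^\tau$ is at most the value (1) computed at $\mathbf x^{\tau-1}$. Let $e^-:a\to v$ be the last arc of $P$, and let $e^+:v\to b$ attain the maximum in (1). Bounding the minimum in (1) by its term for $e^-$ gives
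$$f^\tau_v\le\tfrac12\big(f^{\tau-1}_a+s_{e^-}(\mathbf z)\big)+\tfrac12\big(f^{\tau-1}_b-s_{e^+}(\mathbf z)\big).$$
Let $P^-$ be $P$ without $e^-$, and let $P^+$ be $P$ followed by $e^+$. By (O1), both are active walks from $u$, and their lengths are $p-1$ and $p+1$. Since $s_{e^-}(\mathbf z)-s_{e^+}(\mathbf z)=r_{e^-}-r_{e^+}$, we obtain
$$f^\tau_v-r(P)\le\tfrac12\big(f^{\tau-1}_a-r(P^-)\big)+\tfrac12\big(f^{\tau-1}_b-r(P^+)\big).\tag{3}$$
Also, the last update of any node up to time $t$ occurs at a time $\tau>T_{k(t)-1}$. For such $\tau$,
$$\delta_{\tau-1}\le\delta_t/\rho.\tag{4}$$

**Claim (a).** If $v\in B$ or $x^t_v=l_v$, then $f^t_v\le\delta_t$, which suffices. If $v\notin B$ and $p=0$, the left side is at most $0$. In the remaining case, let $\tau\le t$ be the time of the last update of $v$, so that $f^t_v=f^\tau_v$. Apply (3), and then (a) at time $\tau-1$ to $P^-$ and $P^+$. By (2) and (4),
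$$f^t_v-\overline f_u-r(P)\le\Big(1+\frac{\varphi(p-1)+\varphi(p+1)}2\Big)\delta_{\tau-1}\le(1+\varphi(p))\,\delta_t .$$

**Claim (b).** Reversing every arc and negating all coordinates and intervals preserves slacks, levels and updates. This symmetry exchanges (a) and (b).

**Claim (c).** The case $p=0$ is trivial. If $v\in B$ or $x^t_v=l_v$, then $f^t_v\le\underline f_v+\delta_t$, and the claim follows from (b). If $u\in B$ or $x^t_u=h_u$, then $f^t_u\ge\overline f_u-\delta_t$, and it follows from (a).

Otherwise, let $\tau\le t$ be the last time at which one of the distinct nodes $u,v$ was updated. By the symmetry above, we may assume that it was $v$. Then $f^t_v=f^\tau_v$ and $f^t_u=f^{\tau-1}_u$. Apply (3), and then (c) at time $\tau-1$. By (2) and (4),
$$f^t_v-f^t_u-r(P)\le\Big(2+\frac{\varphi(p-1)+\varphi(p+1)}2\Big)\delta_{\tau-1}\le(2+\varphi(p))\,\delta_t .\qquad\square$$

## Errors on Cycles

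On a tight cycle, Lemma 8(c) shows that the errors are nearly equal. We still need to show that they are small. This is where we use that $\mathbf z$ is the limit of the run, and not merely some fixed point.

**Lemma 9.** *If $B_\lambda$ is $A$-controlled, then the set of vertices on tight cycles is $4A$-controlled.*

*Proof.* Fix $t$, and use the notation of Lemma 8 with $B=B_\lambda$. For every vertex $v$, put
$$g^-_v=\max\{f^t_v-2\delta_t,\ \underline f_v\},\qquad g^+_v=\min\{f^t_v+2\delta_t,\ \overline f_v\}.$$
Every active walk $P$ from $u$ to $v$ satisfies
$$g^-_v-g^+_u\le r(P).\tag{5}$$
Indeed, there are four ways to choose the terms in the maximum and the minimum. Three are covered by Lemma 8, since $\varphi\le1$. The fourth is $\underline f_v-\overline f_u\le0\le r(P)$.

Let $g_v$ be the minimum of $g^+_u+r(P)$ over all vertices $u$ and all active walks $P$ from $u$ to $v$. The minimum exists because active arcs have $r_e\ge0$. By (5) and the walk of length zero,
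$$g^-_v\le g_v\le g^+_v .$$
Therefore $\mathbf y=\mathbf z+\mathbf g$ is a state, it agrees with $\mathbf z$ on $B_\lambda$, and $\|\mathbf y-\mathbf x^t\|\le2\delta_t$. For each active arc $e:a\to b$ we have $g_b\le g_a+r_e$, which says that $s_e(\mathbf y)\ge\lambda$. So $\mathbf y$ is $\lambda$-admissible.

Now apply to $\mathbf y$ the same sequence of updates that the run performs after time $t$. The two trajectories stay within $2\delta_t$ of each other. If $v$ lies on a tight cycle, its coordinate in the new trajectory equals $y_v$ forever, by Lemma 6. Its coordinate in the original trajectory tends to $z_v$. Hence $|y_v-z_v|\le2\delta_t$, and so $|x^t_v-z_v|\le4\delta_t$. □

**Lemma 10.** *If $B_\lambda$ is $A$-controlled, then $B_\lambda\cup I_\lambda$ is $4(1+2|I_\lambda|/L)A$-controlled.*

*Proof.* Let $B$ consist of $B_\lambda$ and the vertices on tight cycles. By Lemma 9, it is $4A$-controlled. Starting from $v\in I_\lambda$, follow tight arcs backward until reaching a vertex $u$ with $u\in B$ or $z_u=h_u$. By (O2) and (O3), the walk can be continued, and stays in $I_\lambda$, until this happens. It repeats no vertex, since a repeated vertex would lie on a tight cycle.

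We obtain a tight path of at most $|I_\lambda|$ arcs from $u$ to $v$, with $\overline f_u=0$. Lemma 8(a), applied to $B$ and $4A$, gives the required upper bound on $f^t_v$. Following tight arcs forward and using Lemma 8(b) gives the lower bound. □

It remains to remove the factor $4$ at levels that are not free.

*Proof of Theorem 2.* View each rebalancing step as two updates of the bargaining system, and let $T_k$ be the time at which round $k$ ends. Then every $T_k$ is even, and $\mathbf x^t$ is an allocation for even $t$.

Suppose that $B_\lambda$ is $A$-controlled and that $\lambda$ is not free. Put $A'=(1+2|I_\lambda|/L)A$. We claim that $B_\lambda\cup I_\lambda$ is $A'$-controlled. Let $v\in I_\lambda$, let $t$ be even, and apply Lemma 8 with $B=B_\lambda$. There are two cases.

- Suppose $v$ is anchored in the first or second way. A shortest anchoring path of these kinds has at most $|I_\lambda|$ arcs, and its first vertex $u$ has $\overline f_u=0$. Part (a) gives $f^t_v\le A'\rho^{k(t)}$.
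- Otherwise there is a tight path from $v'$ to $v$ inside $I_\lambda$. Since $f^t_{v'}=-f^t_v$, part (c) gives $2f^t_v\le(2+\varphi(|I_\lambda|))A\rho^{k(t)}$. Again $f^t_v\le A'\rho^{k(t)}$.

The same bound holds for $v'\in I_\lambda$, so $|f^t_v|\le A'\rho^{k(t)}$. For odd $t$, each coordinate of $\mathbf x^t$ agrees with that of $\mathbf x^{t-1}$ or $\mathbf x^{t+1}$, and $k(t-1)=k(t)\le k(t+1)$. So the bound holds for all $t$, which proves the claim.

At the lowest level, $B_\lambda=\{o\}$ is $\|\mathbf f^0\|$-controlled. Go through the levels in increasing order, using Lemma 10 at free levels and the claim at the others. By Lemma 7, the set of all vertices is $A$-controlled with
$$A\le4^d\,\|\mathbf f^0\|\prod_\lambda\Big(1+\frac{2|I_\lambda|}{L}\Big)\le 4^d e^{2N/L}\,\|\mathbf f^0\|\le 8\cdot4^d\,\|\mathbf f^0\| .$$
Since $\rho^k\le e^{-k/(3L^2)}$ and $L\le n+1$, the theorem follows. □

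# 5 Lower Bounds

*Proof of Proposition 4.* Let $q\ge3$ be odd and $n=2q$. Take the path $u_1,u_1',\dots,u_q,u_q'$ with unit weights and its perfect matching. Write $\xi_i=x_{u_i}$, and put $\xi_0=0$ and $\xi_{q+1}=1$. Rebalancing the $i$th pair sets $\xi_i\leftarrow(\xi_{i-1}+\xi_{i+1})/2$. The unique fixed point is $\xi_i=i/(q+1)$.

Start from $\xi_1=\dots=\xi_q=1$, and put $\theta=\pi/(q+1)$. The error at $i$ is initially at least $\pi^{-1}\sin(i\theta)$. In each round, rebalance the odd pairs and then the even pairs. Each half of a round preserves this lower bound up to a factor $\cos\theta$. After $k$ rounds, the error at the middle pair is therefore at least
$$\pi^{-1}\cos^{2k}\theta\ge\pi^{-1}e^{-2k\theta^2}\ge\pi^{-1}e^{-80k/n^2}.\qquad\square$$

For Theorem 5, we use matched pairs as one-bit registers, and build a circuit in which each stage doubles the number of oscillations of its input.

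*Proof of Theorem 5.* Let $R=4q+2$ and $W=4R+4$. Register $i\in\{1,\dots,R\}$ is a matched edge $u_iu_i'$ of weight $W$. Its value is $\xi_i=x_{u_i}-W/2$.

Each register $i\ge2$ will have two nonempty input sets $P_i,Q_i\subseteq\{1,\dots,i-1\}$. Add an edge $u_iu_j'$ for each $j\in P_i$ and an edge $u_ju_i'$ for each $j\in Q_i$, all of weight $W-2i$. An unmatched edge $u_iu_j'$ then has slack $2\max(i,j)+\xi_i-\xi_j$.

Suppose all values lie in $\{0,1\}$. Edges from register $i$ to earlier registers have slack at most $2i+1$. Edges to later registers have slack at least $2i+1$, and every payoff is at least $2R+1$. So for $i\ge2$,
$$x_{u_i}-\alpha_{u_i}=2i+\xi_i-\max_{j\in P_i}\xi_j,\qquad x_{u_i'}-\alpha_{u_i'}=2i-\xi_i+\min_{j\in Q_i}\xi_j .$$
Rebalancing register $i$ therefore sets
$$\xi_i\leftarrow\tfrac12\Big(\max_{j\in P_i}\xi_j+\min_{j\in Q_i}\xi_j\Big).$$
When $P_i=Q_i=\{j\}$, we say that $i$ *copies* $j$.

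Register $2$, which we call $y_0$, copies register $1$. The remaining registers form $q$ consecutive stages, and stage $j$ consists of $a_j,b_j,c_j,y_j$ in this order. We identify registers with their values. Let $a_j$ copy $y_{j-1}$, let $b_j$ copy $a_j$, let $c_j$ copy $b_j$, and give $y_j$ the rule
$$y_j\leftarrow\tfrac12\big(\max(y_{j-1},b_j)+\min(a_j,c_j)\big).$$
The graph is bipartite, with $n=2R$ players and maximum degree at most $5$. The allocation in which all values are $0$ is balanced.

Call stage $j$ *high* if $(a_j,b_j,c_j,y_j)=1011$, and *low* if it is $0010$. If the stage is high and $y_{j-1}=0$, rebalancing the indicated registers gives
$$1011\xrightarrow{c}1001\xrightarrow{y}1000\xrightarrow{b}1100\xrightarrow{c}1110\xrightarrow{y}1111\xrightarrow{a}0111\xrightarrow{b}0011\xrightarrow{y}0010 .$$
If it is low and $y_{j-1}=1$, we have
$$0010\xrightarrow{a}1010\xrightarrow{y}1011 .$$
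Define sequences of steps recursively, with $F_{q+1}$ and $U_{q+1}$ empty:
$$F_j=(c_j,\ y_j,\ F_{j+1},\ b_j,\ c_j,\ y_j,\ U_{j+1},\ a_j,\ b_j,\ y_j,\ F_{j+1}),\qquad U_j=(a_j,\ y_j,\ U_{j+1}).$$
Downward induction on $j$, using the two displayed transitions, gives the following. If $y_{j-1}=0$, then $F_j$ takes stages $j,\dots,q$ from all high to all low. If $y_{j-1}=1$, then $U_j$ takes them from all low to all high. In both cases, every step changes one value from $0$ to $1$ or from $1$ to $0$.

Start with $\xi_1=0$, $y_0=1$ and all stages high. Rebalance $y_0$, which falls to $0$, and then perform $F_1$. Since $|F_j|\ge2|F_{j+1}|+8$, this takes more than $2^q$ steps, each of which transfers one unit. The run can then be continued in a cyclic order. □

Here $m=O(n)$ and $W=O(n)$. So with $\varepsilon=1$, the factor $2^{n+m}$ in the step bound of [2] cannot be replaced by $2^{o(n+m)}$.

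# A Osborne's Iteration as a Balancing System

Let $(a_{ij})$ be an irreducible $n\times n$ matrix with $n\ge2$. Let $\kappa$ be the ratio of the largest to the smallest magnitude of a nonzero entry. Write $R_i$ and $C_i$ for the largest magnitudes in row $i$ and column $i$ of the current matrix. Osborne's $L_\infty$ operation at index $i$ divides row $i$ by $\sqrt{R_i/C_i}$ and multiplies column $i$ by the same number. Chen [6] proved that if every index is chosen infinitely often, the matrices converge to one with $R_i=C_i$ for all $i$ (see also [14]).

Schulman and Sinclair [14] bounded the number of operations by $\tilde O(n^3)$ for their randomized two-phase variant. Cai, Altschuler and Diakonikolas [4] analyzed the original cyclic order for $L_p$ norms with $p<\infty$. The following result covers the original $L_\infty$ iteration in every order. In a cyclic order, it uses about $n$ times as many operations as the bound of [14].

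**Corollary 11.** *After $O\big(n^3+n^2\log(2+\varepsilon^{-1}\ln\kappa)\big)$ rounds, in each of which every index is chosen, $|\ln(R_i/C_i)|\le\varepsilon$ for all $i$.*

*Proof.* Form a balancing system on the indices, with an isolated root and all intervals equal to $\mathbb R$. Include an arc $i\to j$ of cost $-\ln|a_{ij}|$ for each nonzero entry. A state $\mathbf x$ represents the matrix $(a_{ij}e^{x_j-x_i})$, for which $R_i=e^{-\mathrm{out}_i}$ and $C_i=e^{-\mathrm{in}_i}$. Osborne's operation is then the update (1), and $\mathbf x^0=\mathbf 0$.

By Chen's theorem and irreducibility, the differences $x^t_i-x^t_j$ converge to those of some fixed point $\mathbf y$. Adding a constant to all node coordinates of $\mathbf y$ gives another fixed point. The run comes arbitrarily close to such translates, and its distance from each of them is nonincreasing. It is therefore Cauchy, and converges to a translate $\mathbf z$.

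The least slack never decreases, so $y_j-y_i\le\ln\kappa$ on every arc $i\to j$. By irreducibility, we may translate $\mathbf y$ so that $\|\mathbf y\|\le\frac n2\ln\kappa$. Since $\|\mathbf z-\mathbf y\|\le\|\mathbf x^0-\mathbf y\|$, it follows that $\|\mathbf x^0-\mathbf z\|\le n\ln\kappa$.

Applying Lemma 10 to each of the at most $n$ levels gives
$$\|\mathbf x^t-\mathbf z\|\le8\cdot4^n\rho^{k(t)}\,n\ln\kappa .$$
Finally, $|\ln(R_i/C_i)|=|\mathrm{in}_i-\mathrm{out}_i|\le4\|\mathbf x^t-\mathbf z\|$, which gives the stated bound. □
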